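# On the fundamental group scheme of an open K3 surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, in every characteristic, that the smooth locus of a normal K3 surface with $r\le 15$ exceptional curves has a finite fundamental group scheme, of order at most $16/(16-r)$. The threshold is optimal and the bound is attained. We also settle Zhang's conjecture in characteristic $p$. It holds for the étale fundamental group for every $p$, and for the fundamental group scheme exactly when $p\ge 7$.

## Introduction

We work over an algebraically closed field $k$ of characteristic $p>0$. A *normal K3 surface* is a normal projective surface $\overline S$ whose minimal resolution $\nu:S\to\overline S$ is a K3 surface. Its singularities are rational double points. We write $S^0$ for its smooth locus, $r_x$ for the number of exceptional curves over a singular point $x$, and $r=\sum r_x\le 21$. A *big open set* is the complement of finitely many points.

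The following is the algebraic form of a conjecture made by De-Qi Zhang over $\mathbf C$.

**Conjecture.** *Either the fundamental group of $S^0$ is finite, or $\overline S$ is the quotient of an abelian surface by a finite group acting freely on a big open set.*

Over $\mathbf C$, Catanese, Keum and Oguiso [CKO] proved this for elliptic $\overline S$, and showed that $r\le15$ forces finiteness. Campana [Cam] then proved the conjecture using orbifold Ricci-flat metrics. The covers that occur are described in [Xi] and [GPP]. Fu, Guo, Song and Wang [FGSW] have recently shown that the smooth locus of a complex projective klt Calabi–Yau variety of any dimension has a virtually abelian fundamental group.

In characteristic $p$ there are two groups to consider. Nori's fundamental group scheme $\pi(S^0)$ classifies torsors under all finite group schemes [No]. The étale fundamental group $\pi^{et}(S^0)$ is its group of components. Torsors over a single rational double point are studied in [Ar] and [LMM], actions of $\mu_p$ and $\alpha_p$ on K3 surfaces in [Ma], and K3 quotients of abelian surfaces in [GH]. We know of no earlier finiteness theorem for $\pi(S^0)$ when $\overline S$ is singular.

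Our first result decides the Conjecture for both groups.

**Theorem A.** *Let $\overline S$ be a normal K3 surface.*

1. *Either $\pi^{et}(S^0)$ is finite and the universal étale cover of $S^0$ is a big open set of a normal K3 surface, or $\overline S$ is the quotient of an abelian surface by a finite group acting freely on a big open set.*
2. *If $\pi^{et}(S^0)$ is finite and $\pi(S^0)$ is infinite, then $p\le5$, $r\ge 24p/(p+1)$, and $S$ is unirational.*
3. *For each of $p=2,3,5$ there is a normal K3 surface with $r=24p/(p+1)$ for which $\pi^{et}(S^0)$ is trivial and $\pi(S^0)$ is infinite.*

Our second result is a numerical criterion with no exceptional characteristic. Attach to each singular point a number $\theta_x$ depending only on its Dynkin type:

| type | $A_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $\theta_x$ | $\frac{n(n+2)}{12(n+1)}$ | $\frac{n+2\lfloor n/2\rfloor}{16}$ | $\frac23$ | $\frac78$ | $1$ |

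This is the square of the covering radius of the weight lattice. Put $\theta=\sum_x\theta_x$. The table gives $\theta\le r/8$.

**Theorem B.** *If $\theta<2$, then $\pi(S^0)$ is a finite group scheme of order at most $2/(2-\theta)$. In particular, if $r\le15$, then $\pi(S^0)$ is finite and*
$$|\pi(S^0)|\le \frac{16}{16-r}.$$

The last statement is sharp in every characteristic, in two ways.

1. If $A$ is an ordinary abelian surface, then $A/\pm1$ has $r=16$ and infinite $\pi^{et}(S^0)$. (See [Ka] for $p=2$.)
2. Equality occurs for $r=8,12,14,15$. Examples follow the proof of Theorem B.

Over $\mathbf C$, the order of a finite cover is controlled by the orbifold Euler number, as in [Xi] and [CKO]. The classical formula for that number fails for wild covers. For $p=2$, the surface in the first example has four points of type $D_4$, for which the formula gives $9/2>0$.

We use instead the identity $\mathcal A\otimes\mathcal A\cong\mathcal A^{\oplus N}$, satisfied by the algebra of any torsor of order $N$. It yields an exact formula for $\chi(\mathcal A)$ in terms of one point in the fundamental alcove of each singularity (Lemma 4). Lemmas 1–3 bound the length of these points, and Theorem B follows. This part is also valid in characteristic $0$. Lemmas 5–8 treat étale and infinitesimal torsors separately and lead to Theorem A.

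## Proofs

For reflexive modules or sheaves $M,M'$, we write $M^*$ for the dual and $MM'$ for the reflexive hull of $M\otimes M'$. We put $\widetilde M=\nu^*M/\text{torsion}$.

Fix a singular point $x$, with complete local ring $R$ and exceptional curves $E_i$. Let $d_i$ be the multiplicity of $E_i$ in the fundamental cycle. We use the following results of Artin and Verdier [AV], which hold in every characteristic.

- For a reflexive $R$-module $M$, the sheaf $\widetilde M$ is locally free and globally generated, $\nu_*\widetilde M=M$, and $R^1\nu_*\widetilde M^\vee=0$.
- The indecomposable reflexive modules are $R$ and one module $M_i$ for each $E_i$. The latter has rank $d_i$, and $c_1(\widetilde M_i)\cdot E_j=\delta_{ij}$.

Since $\widetilde M'$ is globally generated and $R^2\nu_*=0$, the first statement gives
$$\mathbf R\nu_*(\widetilde M^\vee\otimes\widetilde M')=\operatorname{Hom}(M,M'). \tag{1}$$

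Give $\bigoplus\mathbf RE_i$ the Euclidean product $\langle a,b\rangle=-a\cdot b$. Let $c(M)$ be the element of this space numerically equal to $c_1(\widetilde M)$. The vectors $\varpi_i=c(M_i)$ are the fundamental weights, and their Gram matrix is the inverse Cartan matrix. For $M\ne0$ put
$$\lambda(M)=c(M)/\operatorname{rk}M .$$
This point lies in the fundamental alcove $\Delta$, the simplex with vertices $0$ and $\varpi_i/d_i$. Its barycentric coordinates are the proportions of $\operatorname{rk}M$ contributed by the various indecomposables.

The first lemma is a computation with local Chern classes, in the spirit of [Wa].

**Lemma 1.** *For reflexive modules $U,V,W$, the number*
$$\operatorname{rk}(W)\,\langle c(U^*),c(V)\rangle+\langle c((UV)^*),c(W)\rangle$$
*is symmetric in $U,V,W$.*

*Proof.* Let $\mathcal E\subset\mathcal F$ be vector bundles on the resolution of $\operatorname{Spec}R$ which agree off the exceptional set. Put $[\mathcal F:\mathcal E]=\chi(\mathcal F/\mathcal E)$. This index is additive in chains. For a third bundle $\mathcal G$, Riemann–Roch on the curves $E_i$ gives
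$$[\mathcal F\otimes\mathcal G:\mathcal E\otimes\mathcal G]=\operatorname{rk}(\mathcal G)[\mathcal F:\mathcal E]+(c_1\mathcal F-c_1\mathcal E)\cdot c_1\mathcal G. \tag{2}$$

Consider the inclusions
$$\widetilde U\otimes\widetilde V\ \subset\ \widetilde{UV}\ \subset\ (\widetilde{U^*})^\vee\otimes\widetilde V .$$
By (1), the second one induces an isomorphism on $\mathbf R\nu_*$, so it has index $0$. Taking $V=R$, we see that $\widetilde U\subset(\widetilde{U^*})^\vee$ also has index $0$. Hence (2) gives
$$[\widetilde{UV}:\widetilde U\otimes\widetilde V]=\langle c(U^*)+c(U),c(V)\rangle .$$

Let $u,v,w$ be the three ranks. The index of $\widetilde U\otimes\widetilde V\otimes\widetilde W$ in $\widetilde{UVW}$ is symmetric. Computed through $\widetilde{UV}\otimes\widetilde W$, it equals
$$\langle c((UV)^*)+c(UV),c(W)\rangle+w\langle c(U^*)+c(U),c(V)\rangle-\langle c(UV)-v\,c(U)-u\,c(V),c(W)\rangle .$$
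This is the number in the statement plus the symmetric expression
$$w\langle c(U),c(V)\rangle+v\langle c(U),c(W)\rangle+u\langle c(V),c(W)\rangle .\qquad\square$$

**Lemma 2.** *Let $M\neq0$ be reflexive, with $ML\cong M$ for all $L$ in the class group $\operatorname{Cl}(R)$. Then $|\lambda(M)|^2\le\theta_x$.*

*If moreover $p$ is odd and divides the rank of every indecomposable summand of $M$, then $p\le5$ and $|\lambda(M)|^2\le\frac{p+1}{12p}r_x$.*

*Proof.* For $L\in\operatorname{Cl}(R)$, the involution $U\mapsto(UL)^*$ permutes the indecomposables and preserves ranks. It therefore induces an affine involution $\sigma$ of $\Delta$.

Apply Lemma 1 to $(U,L,W)$ and $(W,L,U)$, and divide by $\operatorname{rk}U\cdot\operatorname{rk}W$. We find that $\langle\sigma a,b\rangle-\langle\sigma b,a\rangle$ is the sum of an affine function of $a$ and an affine function of $b$. So the linear part of $\sigma$ is self-adjoint. Being an involution, it is orthogonal.

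Composing with the case $L=R$, we see that $U\mapsto UL$ acts on $\Delta$ by an isometry, hence by an automorphism of the extended Dynkin diagram. The group $\operatorname{Cl}(R)$ is transitive on the vertices of rank one, and this determines all its orbits on vertices. The point $\lambda(M)$ is a convex combination of the barycentres of these orbits.

The inverse Cartan matrices give the following squared lengths for the barycentres, arranged by the rank of the modules in the orbit.

| | rank 1 | rank 2 | rank 3 | rank 4 | rank 5 | rank 6 |
|---|---|---|---|---|---|---|
| $A_n$ | $\frac{n(n+2)}{12(n+1)}$ | | | | | |
| $D_n$ | $\frac{n+2}{16}$ | $\frac{n+2i}{16}$, $2\le i\le\frac n2$ | | | | |
| $E_6$ | $\frac49$ | $\frac{11}{18}$ | $\frac23$ | | | |
| $E_7$ | $\frac38$ | $\frac58,\ \frac78$ | $\frac{17}{24}$ | $\frac34$ | | |
| $E_8$ | $0$ | $\frac12,\ 1$ | $\frac23,\ \frac89$ | $\frac34,\ \frac78$ | $\frac45$ | $\frac56$ |

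Both assertions follow by convexity of the squared length. $\square$

We now turn to torsors. Let $G$ be a finite group scheme of order $N$, and let $P\to S^0$ be a $G$-torsor. The direct image of $\mathcal O_P$ on $\overline S$ is a reflexive algebra $\mathcal A$ of rank $N$. Put $Y=\operatorname{Spec}\mathcal A$. We do not assume that $Y$ is reduced.

A non-zero integral $t$ in the group algebra of $G$ maps every $G$-module to its invariants, so it defines $t:\mathcal A\to\mathcal O_{\overline S}$. The pairing $t(ab)$ is perfect for the trivial torsor [LS], and hence over $S^0$ by descent. Also $P\times_{S^0}P\cong P\times G$. We obtain isomorphisms of $\mathcal A$-modules
$$\mathcal A^*=\mathcal A\cdot t\cong\mathcal A,\qquad \mathcal A\mathcal A\cong\mathcal A^{\oplus N}. \tag{3}$$
A torsor over a big open set of $S^0$ extends to $S^0$, because reflexive sheaves on $S^0$ are locally free.

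Call $P$ *minimal* if it is not induced from a proper subgroup scheme of $G$. Then $\pi(S^0)$ is the inverse limit, with surjective transition maps, of the groups of the pointed minimal torsors [No]. Vector bundles on $S^0$ have finite-dimensional spaces of sections, so the results of [BV, §7] apply: $P$ is minimal if and only if $H^0(P,\mathcal O_P)=k$, and the functor from representations of $\pi(S^0)$ to vector bundles on $S^0$ is fully faithful.

Let $A_x$ be the completed stalk of $\mathcal A$ at a singular point $x$, and put $\lambda_x=\lambda(A_x)$. Let $B=\bigoplus_{L\in\operatorname{Cl}(R)}L$.

**Lemma 3.**

1. *Every direct summand $M$ of $A_x$ satisfies $MA_x\cong A_x^{\oplus\operatorname{rk}M}$.*
2. *As $G$ and $P$ vary, $\lambda_x$ takes only finitely many values.*
3. *$|\lambda_x|^2\le|\lambda(A_xB)|^2\le\theta_x$.*

*Proof.* Write $A=A_x$. By (3), $MA$ is a projective module of constant rank $\operatorname{rk}M$ over the semilocal ring $A$. So it is free.

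Let $A'$ come from another torsor, of order $N'$, and have the same set of indecomposable summands as $A$. Then $A^{\oplus N'}\cong AA'\cong A'^{\oplus N}$, so $\lambda(A)=\lambda(A')$. There are only finitely many such sets, which proves the second assertion.

The modules $A$, $B$ and $AB$ are self-dual. Lemma 1 for $(A,A,B)$ and $(A,B,A)$ reads
$$\operatorname{rk}(B)\,|c(A)|^2+N\langle c(A),c(B)\rangle=N\langle c(A),c(B)\rangle+\langle c(AB),c(A)\rangle .$$
Thus $|\lambda(A)|^2=\langle\lambda(AB),\lambda(A)\rangle$, and $|\lambda(A)|\le|\lambda(AB)|$ by Cauchy–Schwarz. Finally, Lemma 2 applies to $AB$. $\square$

**Lemma 4.** *Every torsor satisfies*
$$\chi(\mathcal A)=N\Big(2-\sum_x|\lambda_x|^2\Big).$$
*If it is minimal, then $\chi(\mathcal A)=2-h^1(\mathcal A)$. A family of minimal torsors of unbounded order has a member with $\chi(\mathcal A)\le0$.*

*Proof.* By self-duality, $\det\mathcal A$ is torsion on $S^0$. So $c_1=c_1(\widetilde{\mathcal A})$ is numerically equal to $N\sum\lambda_x$, and $c_1^2=-N^2\sum|\lambda_x|^2$.

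By (1) and (3), the bundles $\widetilde{\mathcal A}$ and $\widetilde{\mathcal A}^\vee\otimes\widetilde{\mathcal A}$ have derived direct images $\mathcal A$ and $\mathcal A^{\oplus N}$. Riemann–Roch on the K3 surface $S$ gives
$$\chi(\mathcal A)=2N+\operatorname{ch}_2(\widetilde{\mathcal A}),\qquad N\chi(\mathcal A)=2N^2+2N\operatorname{ch}_2(\widetilde{\mathcal A})-c_1^2 .$$
Eliminating $\operatorname{ch}_2$ gives the formula.

For a minimal torsor $h^0(\mathcal A)=1$, and Serre duality gives $h^2(\mathcal A)=h^0(\mathcal A^*)=1$. The last assertion holds because $\chi(\mathcal A)/N\le2/N$, while $\chi(\mathcal A)/N$ takes finitely many values by Lemma 3. $\square$

*Proof of Theorem B.* By Lemmas 3 and 4, every minimal torsor satisfies $2\ge\chi(\mathcal A)\ge N(2-\theta)$. So all finite quotients of $\pi(S^0)$ have order at most $2/(2-\theta)$, and the same holds for $\pi(S^0)$ itself. The last statement follows from $\theta\le r/8$. $\square$

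*Examples of equality.* In every characteristic there is a K3 surface with sixteen disjoint smooth rational curves, indexed by $\mathbf F_2^4$, whose sum over each affine hyperplane is divisible by $2$ in $\operatorname{Pic}(S)$. For $p\ne2$, any Kummer surface has this property.

For $p=2$, take the surface of Dolgachev and Kondō [DK]. It carries two families $C_a$ and $D_\ell$ of $21$ disjoint smooth rational curves, indexed by the points and lines of $\mathbf P^2(\mathbf F_4)$. One has $C_a\cdot D_\ell=1$ if $a\in\ell$, and $0$ otherwise. The class $2D_\ell+\sum_{a\in\ell}C_a$ has degree $0$ on every $C_a$ and degree $1$ on every $D_{\ell'}$. These curves span $\operatorname{Pic}(S)\otimes\mathbf Q$, so the class is independent of $\ell$. Each affine $\mathbf F_2$-hyperplane of $\mathbf F_4^2$ is a union of two parallel lines. Hence the sixteen curves $C_a$ with $a\in\mathbf F_4^2$ have the required property.

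Now contract the $r=16-2^{4-j}$ curves outside an affine subspace of codimension $j$, where $1\le j\le4$. Then $\operatorname{Pic}(S^0)$ contains $(\mathbf Z/2)^j$, which gives a minimal $\mu_2^j$-torsor. Its order is $2^j=16/(16-r)$.

We prepare the proof of Theorem A with four more lemmas. The use of the trace in the next one is modelled on Mukai's proof that simple sheaves on a K3 surface are unobstructed.

**Lemma 5.** *If $G$ is étale and $P$ is connected, then $Y$ is a normal K3 surface or an abelian surface.*

*Proof.* The surface $Y$ is normal, and $\omega_Y$ is trivial by (3). Let $R'$ be its complete local ring at a point over $x$, and let $L$ be a reflexive $R'$-module of rank one. Since $R'$ is étale over the punctured spectrum of $R$, the module $L$ is a direct summand of the reflexive hull of $L\otimes_RR'$. Decompose $L$ as an $R$-module. By Krull–Schmidt, $L$ is a summand of the reflexive hull of $M\otimes_RR'$ for one of the finitely many indecomposables $M$.

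Hence $\operatorname{Cl}(R')$ is finite. A complete normal surface singularity over $k$ with finite class group is rational [Li, Theorem 17.4]. So $Y$ has at worst rational double points.

Next we show that the Picard scheme of $Y$ is smooth. Let $\Lambda'\to\Lambda$ be a surjection of Artin local $k$-algebras with one-dimensional kernel. The obstruction to lifting a line bundle from $Y_\Lambda$ to $Y_{\Lambda'}$ lies in $H^2(\mathcal A)$ and comes from the sequence
$$0\to\mathcal A\to(\mathcal A\otimes\Lambda')^\times\to(\mathcal A\otimes\Lambda)^\times\to1 .$$
The norm is defined over $S^0$ and extends to $\overline S$ by normality. It maps this sequence to the corresponding one for $\mathcal O_{\overline S}$, and induces the trace on the first term.

Every line bundle on $\overline S_\Lambda$ comes from $\overline S$, because $H^1(\mathcal O_{\overline S})=0$. So the obstruction has trace zero in $H^2(\mathcal O_{\overline S})$. The trace $\mathcal A\to\mathcal O_{\overline S}$ is surjective over $S^0$, hence surjective on $H^2$. Both groups $H^2$ have dimension one, so the obstruction vanishes.

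The minimal resolution of $Y$ has the same $h^1(\mathcal O)$ as $Y$, and its Picard group contains that of $Y$. Its Picard scheme is therefore smooth too. A smooth projective surface with trivial canonical bundle and smooth Picard scheme is K3 or abelian [BM]. In the abelian case there are no rational curves, so the resolution is $Y$ itself. $\square$

Let $F$ be the absolute Frobenius. We need two standard remarks. If $G$ is infinitesimal, then $F^{e*}P$ is trivial for large $e$, so $F^{e*}\mathcal A$ is free over $S^0$. Conversely, suppose that $\mathcal V$ is a vector bundle on $S^0$ and that $F^{e*}\mathcal V$ becomes trivial on a finite étale cover. Then $\mathcal V$ comes from a representation of $\pi(S^0)$, because its frame bundle reduces to the Frobenius preimage of a finite subgroup of $GL_n(k)$.

**Lemma 6.** *If $G$ is infinitesimal, then*
$$|\lambda_x|^2\le\frac{p+1}{12p}\,r_x .$$
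*For $p\ge7$, equality is possible only at a point of type $A_{p-1}$.*

*Proof.* For $p=2$ this is Lemma 3, so let $p$ be odd. Put $A=A_x$. If all summands of $A$ have rank divisible by $p$, the same is true of $AB$, and Lemmas 2 and 3 apply.

Suppose that some summand $M$ has rank prime to $p$. The trace makes $R$ a summand of $\operatorname{End}(M)$, hence of $\operatorname{End}(A)\cong A^{\oplus N}$, hence of $A$. By (3) there is then $a\in A$ with $t(a)=1$. We claim that $A$ is a sum of modules of rank one. The argument uses the criterion for tameness of [CEPT].

Taking invariants is exact on $G$-equivariant $A$-modules: if $s$ is a lift of an invariant element under a surjection, then $t(as)$ is an invariant lift. The ring $A$ is local, since $G$ is infinitesimal. Let $H\subset G$ be the stabilizer of its closed point. Equivariant modules on the orbit $G/H$ are representations of $H$, so $H$ is linearly reductive. It is also connected, hence diagonalizable by Nagata's theorem.

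Let $V$ be the regular representation of $G$. By exactness, restriction to the orbit gives a surjection of rings
$$\operatorname{End}_R(A)=(A\otimes\operatorname{End}V)^G\longrightarrow\operatorname{End}_H(V).$$
Let $\epsilon$ be the idempotent of an indecomposable summand $M'$ of $A$, and let $\bar\epsilon$ be its image. As an idempotent matrix over the local ring $A$, $\epsilon$ has constant rank $\operatorname{rk}M'$. Thus $\dim\bar\epsilon V=\operatorname{rk}M'$. The local ring $\operatorname{End}_R(M')$ surjects onto $\operatorname{End}_H(\bar\epsilon V)$, so $\bar\epsilon V$ is an indecomposable $H$-module. It has dimension one, which proves the claim.

By Lemma 3(1), the summands of $A$ form a subgroup of $\operatorname{Cl}(R)$ and occur with equal multiplicities. The order $q$ of this subgroup is a power of $p$, because $F^{e*}\mathcal A$ is free over $S^0$. If $q=1$, then $\lambda_x=0$. If $q>1$, there are two possibilities.

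Either $x$ has type $E_6$ and $p=3$, and the required bound is $\theta_x=2/3$. Or $x$ has type $A_n$ with $q\mid n+1$. Then $\lambda_x$ is the projection to the sum-zero hyperplane of a vector in $\mathbf R^{n+1}$ whose coordinates take the values $0,\frac1q,\dots,\frac{q-1}q$ equally often. Since $(n+1)/n\le q/(q-1)$,
$$|\lambda_x|^2=\frac{(n+1)(q^2-1)}{12q^2}\le\frac{n(q+1)}{12q}\le\frac{n(p+1)}{12p}.$$
Equality requires $n+1=q=p$. $\square$

**Lemma 7.** *Suppose that $G$ is infinitesimal, $P$ is minimal and $S$ is not unirational. Then $Y$ is normal with at worst rational double points, and $\chi(\mathcal A)>0$.*

*Proof.* Let $Z$ be the normalization of $Y_{\rm red}$, let $g:Z\to\overline S$ be the induced purely inseparable map, and put $\mathcal B=g_*\mathcal O_Z$. A Frobenius twist of $\overline S$ dominates $Z$, so a resolution of $Z$ has $b_1=0$. By hypothesis $Z$ is not rational. Hence it is not ruled.

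For an ample divisor $D$ on $\overline S$ we therefore have $K_Z\cdot g^*D\ge0$. Comparing the linear terms of the Hilbert polynomials of $\mathcal O_Z$ and $\mathcal B$ gives
$$2c_1(\mathcal B)\cdot D=-K_Z\cdot g^*D\le0.$$

Over $S^0$, the bundle $F^{e*}\mathcal B$ is generically generated by the trivial bundle $F^{e*}\mathcal A$. Choose sections forming a generic basis. Their determinant vanishes on an effective divisor of degree at most $0$, hence nowhere. So $F^{e*}\mathcal B$ is trivial over $S^0$, and $\mathcal B$ comes from a representation of $\pi(S^0)$.

By full faithfulness, $\mathcal A\to\mathcal B$ comes from a surjection of representations. Its kernel is a proper ideal of $k[G]$ stable under translations, so it is zero. Thus $Y=Z$.

Since $\omega_Y$ is trivial, the minimal resolution of $Y$ has an effective anticanonical divisor. This divisor is zero, because the surface is not ruled. So the singularities are rational double points, and Noether's formula on the resolution gives $12\chi(\mathcal A)=2+b_2>0$. $\square$

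**Lemma 8.** *Suppose that $G=\pi(S^0)$ is finite and $P$ is the universal torsor. Then $H^1(\mathcal A)=0$, so that $\chi(\mathcal A)=2$.*

*Proof.* A big open set of an abelian surface is not simply connected. By Lemma 5, the universal étale cover of $S^0$ therefore extends to a normal K3 surface $\overline S'$. Let $\phi:\overline S'\to\overline S$ be the covering map composed with a large power of $F$. Then $(\phi^*\mathcal A)^{**}$ is free.

A class in $H^1(\mathcal A)$ gives an extension of reflexive sheaves
$$0\to\mathcal A\to\mathcal V\to\mathcal O_{\overline S}\to0 .$$
Its image in $H^1(\overline S',(\phi^*\mathcal A)^{**})$ is zero, because $H^1(\mathcal O_{\overline S'})=0$. So $\phi^*\mathcal V$ is trivial over $\phi^{-1}(S^0)$, and $\mathcal V|_{S^0}$ comes from a representation of $G$.

By full faithfulness, the extension comes over $S^0$ from an extension of representations. That extension splits, because $k[G]$ is an injective $G$-module. The splitting extends to $\overline S$ by reflexivity. $\square$

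*Proof of Theorem A.* (1) If $\pi^{et}(S^0)$ is finite, apply Lemma 5 to the universal étale cover, as above. If it is infinite, Lemma 4 gives a connected étale torsor with $\chi(\mathcal O_Y)\le0$. By Lemma 5, $Y$ is an abelian surface, and $\overline S=Y/G$.

(2) Let $\overline S'$ be the normal K3 surface given by the universal étale cover, with $r'$ exceptional curves. The $\ell$-adic cohomology of $\overline S$ injects into that of $\overline S'$. Hence $22-r\le22-r'$, that is, $r'\le r$.

A minimal $G$-torsor dominating the universal étale cover is a minimal $G^\circ$-torsor over that cover, where $G^\circ$ is the identity component. So the smooth locus of $\overline S'$ has minimal infinitesimal torsors of unbounded order. By Lemma 4, one of them has $\chi(\mathcal A)\le0$.

By Lemma 7, $\overline S'$ is unirational, and hence so is $S$. Lemmas 4 and 6 give
$$2\le\sum_x|\lambda_x|^2\le\frac{p+1}{12p}\,r' .$$
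Thus $24p/(p+1)\le r'\le r\le21$, which forces $p\le7$. If $p=7$, then equality holds throughout. In that case $r'=21$ and every singular point of $\overline S'$ has type $A_6$, which is impossible since $6\nmid21$.

(3) Put $m=24p/(p^2-1)$, so that $m=16,9,5$ for $p=2,3,5$. We shall construct $\overline S$ with exactly $m$ singular points, all of type $A_{p-1}$, and with
$$|\operatorname{Pic}(S^0)[p]|\ge pm. \tag{4}$$

Let us check that this suffices. We have $r=m(p-1)=24p/(p+1)$. A point of type $A_{p-1}$ is a purely inseparable quotient of a smooth germ, so its punctured spectrum is simply connected. Thus $\pi^{et}(S^0)=\pi^{et}(\overline S)=1$.

By Lemma 3(1), for every torsor the summands of $A_x$ form a subgroup of $\operatorname{Cl}(R)=\mathbf Z/p$ and occur with equal multiplicities. So $|\lambda_x|^2$ is either $0$ or $\theta_x=2/m$. If $\pi(S^0)$ were finite of order $N$, Lemmas 4 and 8 would give $2=N(2-2j/m)$ for some integer $j$. Hence $N\le m$. But (4) gives a minimal torsor of order at least $pm$, a contradiction.

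For $p=2$, contract all sixteen curves in the example following the proof of Theorem B. The affine functions on $\mathbf F_2^4$ give $32$ elements of $\operatorname{Pic}(S^0)[2]$. (Related surfaces, which are infinitesimal quotients of the square of a cuspidal curve, are studied in [KS].)

For $p=3,5$, we use Cartier's identification of $\operatorname{Pic}(S^0)[p]$ with the group of closed regular $1$-forms on $S^0$ fixed by the Cartier operator $C$. A space of dimension $j$ on which $C$ is bijective contains $p^j$ fixed forms. Consider the affine surface
$$w^2=v^p+f(u),\qquad f=u^{10}+u^2\ \ (p=3),\qquad f=u^6+u^2\ \ (p=5).$$
The derivative $f'$ has simple roots. Over each root there is one singular point, of type $A_{p-1}$, and there are no others. The forms
$$\eta_i=\frac{u^i\,du}{w}=\frac{2u^i\,dw}{f'(u)}=w^{-p}u^i(v^p+f)^{(p-1)/2}\,du$$
are closed and regular on the smooth locus. The last expression computes $C\eta_i$.

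For $p=5$, complete the surface to a double plane, as in [PS]. The branch sextic is smooth at infinity, so we obtain a normal K3 surface with five points of type $A_4$. At the generic points at infinity write $u=1/s$ and $w=w'/s^3$, with $w'$ a unit. Then $\eta_i=-s^{1-i}ds/w'$, so $\eta_0$ and $\eta_1$ are regular on $S^0$. Since $f^2=u^{12}+2u^8+u^4$, we find
$$C\eta_0=\eta_0,\qquad C\eta_1=2\eta_1 .$$
This gives $25$ fixed forms, and proves (4).

For $p=3$, complete the surface to a Weierstrass model over $\mathbf P^1$, with second chart $u=1/s$, $v=v'/s^4$, $w=w'/s^6$. The equation in this chart is the same. We obtain a normal K3 surface with ten points of type $A_2$. Here $\eta_i=-s^{4-i}ds/w'$, and $1/w$ is regular along the zero section. So $\eta_0,\dots,\eta_4$ are regular on the smooth locus, and
$$C\eta_0=\eta_0,\qquad C\eta_1=\eta_3,\qquad C\eta_3=\eta_1,\qquad C\eta_4=\eta_4 .$$
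This gives $81$ divisor classes killed by $3$. At least $27$ of them are Cartier at a chosen singular point. Resolving that point gives a surface with nine points of type $A_2$ which satisfies (4). $\square$

**Remark 9.** Suppose that $\pi(S^0)$ is finite. By (3) and Lemma 8, the universal torsor is a big open set of a Gorenstein surface $Y$ with $\omega_Y\cong\mathcal O_Y$ and $H^1(\mathcal O_Y)=0$. If $S$ is not unirational, Lemma 7 applied over $\overline S'$ shows that $Y$ is a normal K3 surface.

If $r<24p/(p+1)$, Lemmas 4 and 6 applied over $\overline S'$ bound the order of the identity component:
$$|\pi(S^0)^\circ|\le\frac{24p}{24p-(p+1)r}.$$
This order is a power of $p$, so $\pi(S^0)$ is étale when $r<24(p-1)/(p+1)$. In particular, it is étale whenever $r\le15$ and $p\ge5$.
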